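\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oS}{\overline{S}}
\newcommand{\pX}{\partial X}

\begin{document}

\title[A Normal Form for the Geodesic Flow at Infinity]{A normal form at infinity for the geodesic flow of conformally compact metrics and $\Theta$-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curry and Nandi proved that an escaping geodesic of a conformally compact manifold reaches the boundary as a $\cC^{1,\alpha}$ curve, whose endpoint is a smooth function of the initial velocity. We strengthen the conclusion and enlarge the class of metrics. On the escaping geodesics, the geodesic flow is conjugate to an explicit model that depends on the metric only through one function $\kappa$ on the boundary. The conjugacy is $\cC^\infty$ up to the boundary, and is analytic when the data are. It gives the form of the boundary singularity of a geodesic to all orders, and shows that a geodesic is smooth at its endpoint exactly when $d\kappa$ vanishes at that one point. These results hold for all conformally compact metrics and for all $\Theta$-metrics with contact boundary, with no curvature hypothesis. A version with logarithmic coefficients covers the Cheng--Yau metrics. Without the contact condition we exhibit a $\Theta$-metric with an escaping geodesic that has no endpoint. Over an arbitrary filtered boundary the normal form holds for the geodesics that escape at a linear rate, and it follows that isometries extend smoothly to the boundary.
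\end{abstract}

\maketitle

\section{Introduction and Main Results}

Geodesics are a natural tool for recovering the boundary at infinity of a complete manifold from its interior. Fefferman \cite{Fefferman} proved that biholomorphisms of strongly pseudoconvex domains are smooth up to the boundary by showing that the endpoint of a Bergman geodesic is a smooth function of its initial direction. Mazzeo \cite{Mazzeo} obtained the corresponding statement for asymptotically hyperbolic metrics. In that setting the rescaled geodesic flow is smooth up to the boundary, a fact that underlies much work in scattering theory and inverse problems (see, e.g., \cite{ChenHassell,GGSU}).

For a general conformally compact metric $g=\rho^{-2}h$ the sectional curvatures tend to $-\kappa^2$, where $\kappa=|d\rho|_h$ may vary along the boundary, and the rescaled flow is then singular. S\'a Barreto and Wang \cite{SaBarretoWang} showed that, for non-trapping metrics, the flow-out of the diagonal extends to the boundary with polyhomogeneous singularities. The work closest to ours is that of Curry and Nandi \cite{CurryNandi}. Their main theorem states that a geodesic which leaves all compact sets extends to the boundary as a $\cC^{1,\alpha}$ curve, meets it orthogonally, and has an endpoint depending smoothly on the initial velocity. They also found the first singular term of the curve, which is a multiple of $x^2\log x$ proportional to the gradient of $\kappa$.

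Curry and Nandi present this as a model for the same questions for the $\Theta$-metrics of Epstein, Melrose and Mendoza \cite{EMM}, and for the K\"ahler--Einstein metrics of Cheng and Yau \cite{ChengYau}, which they leave to future work. In this paper we treat these classes together, and for smooth coefficients we determine the flow at infinity up to smooth conjugacy. The passage to $\Theta$-metrics brings a new difficulty. The level sets of a defining function need no longer be convex, and it turns out that a geodesic can go to infinity without converging. We show that the contact condition alone prevents this.

\subsection{Main Results}

Let $\oX$ be a compact connected $(n+1)$-manifold with interior $X$ and boundary $\pX$. Let $\cF$ be a filtration by subbundles
\[
0\neq F^1\subseteq F^2\subseteq\dots\subseteq F^s=T\pX,\qquad [F^i,F^j]\subseteq F^{i+j},
\]
where $F^k=T\pX$ for $k\geq s$. Fix a defining function $x$, a collar $[0,1)\times\pX\ni(x,y)$, and subbundles $V_k$ with $F^k=V_1\oplus\dots\oplus V_k$. A local frame $Y_1,\dots,Y_n$ of $T\pX$ is \emph{adapted} if each $Y_j$ is a section of some $V_{m_j}$, and we call $m_j$ the \emph{weight} of $Y_j$. Put
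\[
E_0=x\partial_x,\qquad E_j=x^{m_j}Y_j .
\]
The indices $a,b$ run from $0$ to $n$, and the frame indices $i,j,k$ from $1$ to $n$. We call a Riemannian metric $g$ on $X$ an \emph{$\cF$-metric} if, for every adapted frame, $g_{ab}=g(E_a,E_b)$ extends smoothly to $x=0$ as a positive definite matrix. Such a metric is complete.

For $s=1$ these are exactly the conformally compact metrics. For $s=2$ and $F^1$ of corank one they are the $\Theta$-metrics \cite{EMM,GuillarmouSaBarreto}, written in a collar with $\Theta(\partial_x)=0$. For metrics modeled on the other rank one symmetric spaces, see \cite{Biquard}. We set
\[
\kappa=|dx/x|_g\big|_{\pX},\qquad \kappa_j=Y_j\kappa ,
\]
which agrees with the function $\kappa$ above when $s=1$. By the \emph{analytic case} we mean that all the data are real-analytic up to $x=0$.

Let $\gamma(t)=(x(t),y(t))$ be a unit-speed geodesic, and let $\xi(t)\in T^*_{y(t)}\pX$ be the tangential part of the covector $g(\dot\gamma(t),\cdot)$. The \emph{asymptotic data} of $\gamma$ are the following limits, when they exist:
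\begin{equation}\label{eq:data}
\begin{gathered}
q=\lim_{t\to\infty}\gamma(t)\in\pX,\qquad r=\lim_{t\to\infty}e^{\kappa(q)t}x(t)\in(0,\infty),\\
p=\lim_{t\to\infty}\big(\kappa(y(t))\,\xi(t)+t\,d\kappa_{y(t)}\big)\in T_q^*\pX .
\end{gathered}
\end{equation}

Recall that $F^1$ is \emph{fat} if the form $\beta([\cdot,\cdot])$ is nondegenerate on $F^1$ for every nonzero covector $\beta$ annihilating $F^1$. In corank one this is the contact condition. We consider three hypotheses:
\begin{itemize}
\item[(a)] $s=1$;
\item[(b)] $s=2$ and $F^1$ is fat;
\item[(c)] at $x=0$ one has $g_{0j}=0$ for all $j$, and $g_{ij}=0$ whenever $m_i\neq m_j$.
\end{itemize}
The first two place no restriction on the metric, and the third places none on the filtration.

\begin{theorem}\label{thm:main}
Let $g$ be an $\cF$-metric satisfying \textup{(a)}, \textup{(b)} or \textup{(c)}. Let $\gamma:[0,\infty)\to X$ be a unit-speed geodesic that is not contained in a compact subset of $X$. Then:
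\begin{itemize}
\item[(i)] The limits \eqref{eq:data} exist. In particular $\gamma$ has an endpoint $q\in\pX$.
\item[(ii)] The initial covectors of such geodesics form an open subset of $S^*X$, which $(r,q,p)$ maps diffeomorphically onto $(0,\infty)\times T^*\pX$.
\item[(iii)] Fix coordinates and an adapted frame near $q_0\in\pX$. There is a smooth $\R^n$-valued function $\cY$, defined near $(0,q_0,0)$ and independent of $\gamma$, such that if $q$ is near $q_0$ then the final part of $\gamma$ is the graph
\begin{equation}\label{eq:graph}
y=q+x\,\cY(x,q,\hat\zeta),\qquad \hat\zeta_j=x^{m_j}\Big(P_j+\frac{\kappa_j(q)}{\kappa(q)}\log x\Big).
\end{equation}
Here $P=p-(\log r)\,d\kappa/\kappa$ and $P_j=P(Y_j)$. In the analytic case $\cY$ is analytic.
\item[(iv)] The curve $\gamma\cup\{q\}$ is $\cC^{1,\alpha}$ for all $\alpha<1$, and is transverse to $\pX$ in a direction depending only on $q$. It is $\cC^\infty$ if and only if $d\kappa|_q=0$.
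\end{itemize}
\end{theorem}

\begin{remark}
Already in case (a), part (iv) goes beyond \cite{CurryNandi}, where smoothness is obtained when $\kappa$ is constant near $q$. The vanishing of the first logarithmic coefficient at the single point $q$ removes all the others.
\end{remark}

Theorem \ref{thm:main} is derived from a normal form that is valid for every $\cF$-metric. We say that $\gamma$ \emph{escapes linearly} if $x(t)\to0$ and
\[
\limsup_{t\to\infty}\ t^{-1}\operatorname{dist}(\gamma(0),\gamma(t))>0 .
\]
Let $\Omega\subseteq S^*X$ be the set of initial covectors of such geodesics. It depends only on $(X,g)$. The functions $\mu_a=\mu(E_a)$ of a covector $\mu$ are fiber coordinates on a vector bundle over $\oX$ that extends $T^*X$. Its unit sphere bundle $\oS$ is a compact manifold with boundary, and the cogeodesic flow $\phi_t$ extends smoothly to $\oS$. For $p\in T^*\pX$ and $r\geq0$, define $\Delta_rp$ by $(\Delta_rp)(Y_j)=r^{m_j}p(Y_j)$.

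\begin{theorem}\label{thm:normal-form}
Let $g$ be any $\cF$-metric.
\begin{itemize}
\item[(i)] The set $\Omega$ is open, the limits \eqref{eq:data} exist on it, and $(r,q,p)$ is a diffeomorphism $\Omega\to(0,\infty)\times T^*\pX$. In these coordinates the flow and the Liouville form $\Lambda$ of $S^*X$ are
\begin{equation}\label{eq:model}
\phi_t(r,q,p)=(e^{-\kappa(q)t}r,\ q,\ p-t\,d\kappa_q),\qquad
\Lambda=\frac{1}{\kappa(q)}\Big(p\cdot dq-\frac{dr}{r}\Big).
\end{equation}
\item[(ii)] Let $\zeta=\Delta_rp$. The map $\Psi=(r,q,\zeta)$ extends to a $\cC^\infty$ diffeomorphism of manifolds with boundary from an open set $\cW\subseteq\oS$ onto $[0,\infty)\times T^*\pX$. In the analytic case $\Psi$ is analytic.
\item[(iii)] Parts \textup{(iii)} and \textup{(iv)} of Theorem \ref{thm:main} hold for all linearly escaping geodesics.
\end{itemize}
\end{theorem}

Thus the conjugacy itself has no singularity at the boundary. Every logarithm in a geodesic comes from the term $t\,d\kappa$ in \eqref{eq:model}. For conformally compact metrics this can be made quite explicit. In Fermi coordinates $(x,y)$ for $h$, it is shown in \cite{CurryNandi} that the geodesics ending at $q$ are parametrized by the vector $u\in T_q\pX$ in
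\begin{equation}\label{eq:CN}
y=q+x^2(u+\cO\log x)+o(x^2),\qquad \cO=-\tfrac12\operatorname{grad}_h\log\kappa\,(q).
\end{equation}
We find that $u$ and $\log x$ occur in this same combination at every order.

\begin{theorem}\label{thm:expansion}
Let $g=\rho^{-2}h$ be conformally compact. In Fermi coordinates for $h$ there is a smooth function $\cZ(x,q,w)=w+O(x^2+|w|^2)$, defined for small $x\geq0$ and $w\in\R^n$, such that the geodesic \eqref{eq:CN} is given for small $x$ by
\[
y=q+x\,\cZ\big(x,\,q,\,x(u+\cO\log x)\big).
\]
Moreover
\begin{equation}\label{eq:catalan}
\cZ(0,q,w)=\frac{2w}{1+\sqrt{1-4|w|_h^2}} .
\end{equation}
Hence $y\sim q+\sum_{l\geq2}x^lQ_l(q,u+\cO\log x)$, where $Q_l(q,\cdot)$ is a polynomial of degree at most $l-1$. For each $l\geq1$ the coefficient of $x^{2l}(\log x)^{2l-1}$ is
\[
\frac1l\binom{2l-2}{l-1}|\cO|_h^{2l-2}\,\cO .
\]
In the analytic case the series converges to $y$ for small $x$.
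\end{theorem}

\begin{remark}
The occurrence of polyhomogeneous expansions in this setting is known from \cite{SaBarretoWang}. The new assertions are the way in which the logarithms enter, their leading coefficients, and the convergence. Since $dy/dx=O(x\log x)$, the unit-speed condition gives $\dot x=-\rho+O(\rho^3\log^2\rho)$ and $\dot y=O(\rho^2\log\rho)$. So Theorems \ref{thm:main} and \ref{thm:expansion} contain all of \cite[Theorem 1.1]{CurryNandi}.
\end{remark}

Because $\Psi$ is smooth up to the boundary, the metric determines the whole compactification.

\begin{theorem}\label{thm:isometry}
For $\nu=1,2$ let $g_\nu$ be any $\cF_\nu$-metric on $X_\nu$. Every isometry $(X_1,g_1)\to(X_2,g_2)$ extends to a $\cC^\infty$ diffeomorphism $\oX_1\to\oX_2$. Its boundary value preserves $\kappa$ and carries $\cF_1$ to $\cF_2$.
\end{theorem}

For conformally compact metrics, \cite{CurryNandi} obtains a $\cC^1$ extension in general and a smooth one when $\kappa$ is constant. We do not claim that case of Theorem \ref{thm:isometry} as new. The uniqueness of conformal completions is treated by Chru\'sciel and Herzlich \cite{ChruscielHerzlich}, and one can reduce to constant $\kappa$ by multiplying $g$ by minus its scalar curvature near infinity. What we add is the case of arbitrary filtrations and metrics.

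The canonical metrics of complex analysis have logarithmic terms in their coefficients. Our last result allows for these.

\begin{theorem}\label{thm:log}
In the definition of an $\cF$-metric, allow $g_{ab}=G_{ab}(x,x\log x,y)$, where $G$ is smooth and $G(0,0,y)$ is positive definite. Under \textup{(a)}, \textup{(b)} or \textup{(c)}, the smooth assertions of Theorem \ref{thm:main}\textup{(i)--(iii)} remain true, with $x\log x$ as an additional argument of $\cY$.

This applies, with $x^2$ a defining function of the domain, to the Bergman and Cheng--Yau metrics of a smoothly bounded strongly pseudoconvex domain in $\mathbb{C}^N$, $N\geq2$. In particular, a Cheng--Yau geodesic $\gamma:[0,\infty)\to X$ either stays in a compact set or converges to a boundary point, and this point is a smooth function of $\dot\gamma(0)$.
\end{theorem}

For the Bergman metric, the smooth dependence of endpoints is due to Fefferman \cite{Fefferman}.

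Several ingredients of the proofs are borrowed. The subtraction of a divergent multiple of $d\kappa$ from the tangential momentum appears in \cite{CurryNandi} and, as a shift of the phase, in \cite{SaBarretoWang}. Constructing a conjugacy from limits as $t\to\infty$ is the scattering method of Nelson \cite{Nelson}, and the smoothness of the limit point on an attracting manifold of equilibria belongs to the theory of Fenichel \cite{Fenichel}. A related microlocal normal form near a manifold of radial points was given by Haber \cite{Haber}. Treating $x\log x$ as an independent variable is standard in Fuchsian reduction \cite{Kichenassamy}.

\subsection{An Example}\label{sec:example}

Theorem \ref{thm:main}(i) is false for $\Theta$-metrics if the contact condition is dropped. Let $\oX$ be a solid torus, with boundary coordinates $y^1,y^2\in\R/2\pi\mathbb{Z}$. Choose a smooth periodic function $f$ with $f(y^2)=y^2$ for $|y^2|\leq1$. Give
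\[
Y_1=\partial_{y^1}-f(y^2)\partial_{y^2},\qquad Y_2=\partial_{y^2}
\]
the weights $1$ and $2$. Let $g$ be a metric whose dual is given for $x\leq\frac12$ by
\[
|\mu|_g^2=\mu_0^2-2x\mu_0\mu_1+5\mu_1^2-6\mu_1\mu_2+2\mu_2^2 .
\]
The leading principal minors of this form are $1$, $5-x^2$ and $1-2x^2$. So $g$ is a $\Theta$-metric, and $\kappa\equiv1$.

\begin{proposition}\label{prop:example}
The curve $(x,y^1,y^2)=(1/t,\ 2\log t,\ -1/t)$, $t\geq3$, is a unit-speed geodesic of $g$. It leaves all compact sets, and it accumulates at every point of the circle $\{y^2=0\}\subset\pX$.
\end{proposition}

Some hypothesis is therefore needed in Theorem \ref{thm:main}. We do not claim that (a)--(c) exhaust the cases in which its conclusion holds.

\subsection*{Outline of the Paper}
In Section \ref{sec:flow} we extend the cogeodesic flow to $\oS$ without reparametrizing it, construct the asymptotic data near a manifold $L_+$ of equilibria, and decide which orbits converge to $L_+$. The contact condition enters only in Proposition \ref{prop:boundary}, through a monotone quantity for the flow over $\pX$. Section \ref{sec:proofs} deduces the results stated above. Two lemmas on ordinary differential equations are proved in the appendix.

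\section{The cogeodesic flow near infinity}\label{sec:flow}

Throughout this section $g$ is an $\cF$-metric. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Preliminary observations}

The form $d\log x$ and the vector field $E_0$ have bounded length near $\pX$. Hence, for a fixed $o\in X$,
\begin{equation}\label{eq:dist}
c\,|\log x|-C\leq \operatorname{dist}(o,\cdot)\leq C|\log x|+C .
\end{equation}
In particular $g$ is complete.

Write $[Y_i,Y_j]=\sum_kc_{ij}^kY_k$ in an adapted frame. Then $c_{ij}^k=0$ for $m_k>m_i+m_j$, and
\[
[E_0,E_j]=m_jE_j,\qquad [E_i,E_j]=\sum_kx^{m_i+m_j-m_k}c_{ij}^kE_k .
\]
All the coefficients here are smooth up to $x=0$. Put $\tau=\mu_0$, $\eta_j=\mu_j$, $H=\frac12\sum g^{ab}\mu_a\mu_b$ and $v^a=\sum_b g^{ab}\mu_b$. Vector fields on $\oX$ act on $H$ with the $\mu_a$ held fixed. Hamilton's equations read $\dot\gamma=\sum v^aE_a$ and $\dot\mu_a=-E_aH+\sum_bv^b\mu([E_b,E_a])$, that is,
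\begin{equation}\label{eq:flow}
\begin{aligned}
\dot x&=v^0x,\qquad \dot y=\sum_ix^{m_i}v^iY_i,\qquad
\dot\tau=-E_0H-\sum_im_iv^i\eta_i,\\
\dot\eta_j&=m_jv^0\eta_j-x^{m_j}Y_jH+\sum_{i,k}x^{m_i+m_j-m_k}c_{ij}^kv^i\eta_k .
\end{aligned}
\end{equation}
This is a smooth vector field on the compact manifold $\oS=\{2H=1\}$, and it is tangent to $\partial\oS$. Its flow is $\phi_t$. The tangential momentum in \eqref{eq:data} has components $\xi_j=x^{-m_j}\eta_j$.

The two sets
\[
L_\pm=\{x=0,\ \eta=0,\ \tau=\mp1/\kappa\}
\]
are copies of $\pX$ and consist of equilibria. Since $g^{00}=\kappa^2$ at $x=0$, we have
\begin{equation}\label{eq:onL}
v^0=-\kappa,\qquad Y_jH=\kappa_j/\kappa\qquad\text{on }L_+ .
\end{equation}
As $\partial_\tau H=v^0\neq0$ there, $(x,y,\eta)$ are coordinates on $\oS$ near $L_+$. Let $\cW$ be the set of points of $\oS$ whose forward orbit converges to a point of $L_+$.

A smooth function on $[0,\infty)\times\cN$ will be called \emph{negligible} if, for some $c>0$, the function and each of its derivatives in the variables of $\cN$ are $O(e^{-ct})$, uniformly on $\cN$. This property is preserved on multiplying by a function all of whose derivatives grow at most polynomially in $t$.

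\begin{lemma}\label{lem:sink}
\begin{itemize}
\item[(i)] Each point of $L_+$ has a neighborhood $\cN\subseteq\cW$ on which $q=\lim y\circ\phi_t$ is smooth with bounded derivatives. For every smooth function $f(x,y,\eta)$, the difference $f\circ\phi_t-f(0,q,0)$ is negligible on $\cN$.
\item[(ii)] The set $\cW$ is open, and it contains every point whose forward orbit accumulates on $L_+$.
\item[(iii)] If the forward orbit of $\mu\in\oS$ accumulates on $L_-$, then $\mu\in L_-$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $z=(x,\eta)$, and extend the coefficients of \eqref{eq:flow} smoothly to $x<0$. The vector field vanishes on $\{z=0\}$. The linear part in $z$ of $\dot x$ is $-\kappa x$. The linear part of $\dot\eta_j$ is $-m_j\kappa\eta_j$ plus a combination of $x$ and of those $\eta_k$ with $m_k>m_j$. So the linearization in $z$ is triangular, with the negative eigenvalues $-\kappa$ and $-m_j\kappa$. Lemma \ref{lem:A1} shows that $z\circ\phi_t$ and $y\circ\phi_t-q$ are negligible. Taylor's formula with integral remainder gives (i), and (ii) follows from (i).

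The map $\mu\mapsto-\mu$ reverses the flow and exchanges $L_+$ and $L_-$. Suppose that $t_l\to\infty$ and that $\phi_{t_l}(\mu)$ tends to a point of $L_-$. Applying (i) to the backward orbit of $\phi_{t_l}(\mu)$ shows that $\mu$ lies within $Ce^{-ct_l}$ of $L_-$ for all large $l$. This proves (iii).
\end{proof}

\subsection{Extending the asymptotic data to the boundary}

In this subsection $x,y,\eta$ denote the coordinates of the initial point, and $f(t)$ stands for $f\circ\phi_t$. Define
\[
\lambda(t)=\exp\int_0^tv^0(t')\,dt',\qquad \tilde\eta_j(t)=\lambda(t)^{-m_j}\eta_j(t).
\]
Then $x(t)=\lambda(t)x$. These definitions also make sense when $x=0$. By \eqref{eq:flow},
\begin{equation}\label{eq:tilde}
\begin{gathered}
\frac{d\tilde\eta_j}{dt}=-x^{m_j}(Y_jH)(t)+\sum_kB_j^k\,\tilde\eta_k,\\
B_j^k=\sum_ix^{m_i+m_j-m_k}\lambda(t)^{m_i}(c_{ij}^kv^i)(t).
\end{gathered}
\end{equation}
No negative power of $x$ occurs in $B$, and this is the reason the conjugacy will be smooth.

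\begin{proposition}\label{prop:data}
Let $\cN$ be as in Lemma \ref{lem:sink}. The limits \eqref{eq:data} exist on $\cN\cap\{x>0\}$, and the formula \eqref{eq:model} for $\Lambda$ holds there. The map $\Psi=(r,q,\Delta_rp)$ extends smoothly to $\cN$. It sends the point of $L_+$ over $y$ to $(0,y,0)$, and near that point it is a diffeomorphism of manifolds with boundary. In the analytic case it is analytic near $L_+$.
\end{proposition}

\begin{proof}
\emph{The function $r$.} By Lemma \ref{lem:sink} and \eqref{eq:onL}, the function $v^0(t)+\kappa(q)$ is negligible. Hence
\[
\omega=\int_0^\infty\big(v^0(t)+\kappa(q)\big)\,dt
\]
is smooth on $\cN$ and vanishes on $L_+$. Moreover
\begin{equation}\label{eq:lambda}
\log\lambda(t)=-\kappa(q)t+\omega+\text{negligible}.
\end{equation}
It follows that $\lambda$ and $B$ are negligible. It also follows that $r$ exists and equals $e^\omega x$.

\emph{The covector $p$.} Put $\chi_j(t)=\kappa(q)\tilde\eta_j(t)+t\,x^{m_j}\kappa_j(q)$. By \eqref{eq:tilde} we have $\dot\chi=B\chi+b$, where
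\[
b_j=x^{m_j}\big(\kappa_j(q)-\kappa(q)(Y_jH)(t)\big)-t\sum_kB_j^k\,x^{m_k}\kappa_k(q).
\]
This is negligible by Lemma \ref{lem:sink} and \eqref{eq:onL}. Lemma \ref{lem:A2} provides a smooth function $\chi^\infty$ on $\cN$ such that $\chi(t)-\chi^\infty$ is negligible. For $x>0$ we have $\xi_j(t)=x^{-m_j}\tilde\eta_j(t)$. Therefore, on compact subsets of $\cN\cap\{x>0\}$,
\begin{equation}\label{eq:xi}
\kappa(q)\xi_j(t)=p_j-t\kappa_j(q)+\text{negligible},\qquad p_j:=x^{-m_j}\chi_j^\infty .
\end{equation}
Since $y(t)\to q$ exponentially, the last limit in \eqref{eq:data} exists and has components $p_j$. Thus
\begin{equation}\label{eq:zeta}
\zeta_j=r^{m_j}p_j=e^{m_j\omega}\chi_j^\infty ,
\end{equation}
which is smooth on all of $\cN$.

\emph{The Jacobian.} On $\{x=0\}$ we have $r=0$, $q=y$ and $b=0$. Hence $\chi^\infty=\kappa\,U(y,\eta)\eta$ there, where $U$ is the limit of the fundamental matrix of $B$. By Lemma \ref{lem:A2}, $U$ is smooth and invertible. At a point of $L_+$, the Jacobian of $(x,y,\eta)\mapsto(r,q,\zeta)$ is therefore block triangular, with invertible diagonal blocks $1$, $\mathrm{Id}$ and $\kappa U$. Since $r/x>0$, the map is a local diffeomorphism of manifolds with boundary.

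In the analytic case, all the exponential estimates above hold on a complex neighborhood of the given point of $L_+$, by Lemma \ref{lem:A1}. Then $q$, $\omega$ and $\chi^\infty$ are uniform limits of holomorphic functions, so they are analytic.

\emph{The Liouville form.} Let $\theta^j$ be the coframe dual to $Y_j$, so that $\Lambda=\tau\,d\log x+\sum\xi_j\theta^j$. The flow preserves $\Lambda$. By Lemma \ref{lem:sink}, \eqref{eq:lambda} and \eqref{eq:xi},
\[
\Lambda=\phi_t^*\Lambda=-\frac{d\log r-t\,q^*d\kappa}{\kappa(q)}+\sum_j\frac{p_j-t\kappa_j(q)}{\kappa(q)}\,q^*\theta^j+O(e^{-ct})
\]
at each point with $x>0$. The terms linear in $t$ cancel, and we let $t\to\infty$.
\end{proof}

\subsection{The orbits that converge}

We first identify the interior part of $\cW$ in intrinsic terms.

\begin{proposition}\label{prop:linear}
For every $\cF$-metric, $\cW\cap S^*X=\Omega$.
\end{proposition}

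\begin{proof}
An interior orbit in $\cW$ escapes linearly by \eqref{eq:lambda} and \eqref{eq:dist}. Conversely, let $\gamma$ escape linearly. By \eqref{eq:dist} there are $t_l\to\infty$ with $x(t_l)\leq Ce^{-ct_l}$. Choose a metric on $\pX$ for which the $V_k$ are orthogonal. Cover $\pX$ by finitely many relatively compact subsets of domains of orthonormal adapted frames. In each of these, \eqref{eq:flow} gives
\[
\dot\xi_j=-Y_jH+\sum_{i,k}x^{m_i}c_{ij}^kv^i\xi_k ,
\]
and $Y_jH$ and $v^i$ are bounded. So $\frac{d}{dt}|\xi|\leq C+Cx(t)|\xi|$ for almost all large $t$. Since $x(t)\to0$, we get $|\xi(t)|=O(e^{\epsilon t})$ for every $\epsilon>0$. Hence $|\eta(t_l)|\leq x(t_l)|\xi(t_l)|\to0$, and the orbit accumulates on $L_+\cup L_-$. By Lemma \ref{lem:sink}(ii) and (iii) it lies in $\cW$.
\end{proof}

For conformally compact metrics, the convergence of escaping geodesics is proved from the convexity of the level sets of $x$ \cite{Mazzeo,CurryNandi}. That argument uses the sign of the term $\sum m_iv^i\eta_i$ in \eqref{eq:flow}. When $s\geq2$ this term can be indefinite, even at points where $v^0=0$. We use instead a monotone quantity that is chosen separately for each orbit over the boundary.

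\begin{proposition}\label{prop:boundary}
If \textup{(a)}, \textup{(b)} or \textup{(c)} holds, then $\partial\oS\setminus L_-\subseteq\cW$.
\end{proposition}

\begin{proof}
Let $\mu(t)$ be an orbit in $\partial\oS$. It stays in the fiber over one point $y\in\pX$. We may assume $\eta(0)\neq0$, since otherwise $\mu(0)\in L_+\cup L_-$. Let $\mathfrak s$ be the Lie algebra with basis $e_0,\dots,e_n$ and brackets
\[
[e_0,e_j]=m_je_j,\qquad [e_i,e_j]=\sum_{k:\,m_k=m_i+m_j}c_{ij}^k(y)e_k .
\]
Give it the inner product $g_{ab}(0,y)$, and let $\mathfrak v_m$ be the span of the $e_j$ of weight $m$. We regard $\mu(t)$ as a unit element of $\mathfrak s^*$. Its dual vector is $v=v^0e_0+v_1+\dots+v_s$, with $v_m\in\mathfrak v_m$. At $x=0$ the system \eqref{eq:flow} says that
\begin{equation}\label{eq:euler}
\tfrac{d}{dt}\mu(A)=\mu([v,A])\qquad\text{for all }A\in\mathfrak s .
\end{equation}

\emph{Step 1. There is a fixed $A\in\mathfrak s$ such that, along the whole orbit,}
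\begin{equation}\label{eq:A}
\mu\big(v^0A+[A,v]\big)\geq1 .
\end{equation}
For $A=e_0$ we have $v^0A+[A,v]=v^0e_0+\sum_m m\,v_m$. In case (a) this is $v$, and $\mu(v)=1$. In case (c) the summands are orthogonal, so applying $\mu$ gives $|v^0e_0|^2+\sum m|v_m|^2\geq1$.

In case (b), let $\beta(t)$ be the restriction of $\mu(t)$ to $\mathfrak v_2$. By \eqref{eq:euler} we have $\dot\beta=2v^0\beta$, so $\beta(t)$ is a multiple of $\beta(0)$. Let $\Pi:\mathfrak s\to\mathfrak v_2$ be the orthogonal projection. Since $F^1$ is fat, there is $N\in\mathfrak v_1$ such that
\begin{equation}\label{eq:N}
\beta(0)([N,Y])=\beta(0)(\Pi Y)\qquad\text{for all }Y\in\mathfrak v_1 .
\end{equation}
(If $\beta(0)=0$, take $N=0$.) The same identity then holds for every $\beta(t)$. Put $A=e_0+N-\Pi e_0$. Then
\[
[A,v]=v_1+2v_2-v^0N+2v^0\Pi e_0+[N,v_1],
\]
and so
\[
v^0A+[A,v]=v+\big(v^0\Pi e_0+[N,v_1]+v_2\big).
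\]
The vector in parentheses lies in $\mathfrak v_2$. By \eqref{eq:N}, the value of $\mu$ on it is $\mu(\Pi v)=|\Pi v|^2$. The left side of \eqref{eq:A} therefore equals $1+|\Pi v|^2$.

\emph{Step 2. The function $\lambda$ is bounded.} At $x=0$, equation \eqref{eq:tilde} is $\dot{\tilde\eta}=B\tilde\eta$, and $B_j^k=0$ unless $m_k>m_j$. Among the indices with $\eta_j(0)\neq0$, choose $j$ of largest weight. The $\tilde\eta_k$ of larger weight solve a closed linear system with zero initial value, so they vanish identically. Hence $\tilde\eta_j$ is constant, that is, $\eta_j(t)=\lambda(t)^{m_j}\eta_j(0)$. Since $\eta_j$ is bounded on the unit sphere, $\lambda$ is bounded.

\emph{Step 3. The orbit converges.} Let $\Phi=-\mu(A)/\lambda$. By \eqref{eq:euler} and \eqref{eq:A},
\[
\dot\Phi=\frac{\mu(v^0A+[A,v])}{\lambda}\geq\frac1\lambda\geq\frac{|\Phi|}{|A|}.
\]
By Step 2, $\dot\Phi$ is bounded below by a positive constant, so $\Phi$ eventually becomes positive. From then on it grows exponentially, and $\lambda\leq|A|/\Phi$ decays exponentially. As $|B|\leq C\lambda$, Gr\"onwall's inequality shows that $\tilde\eta$ is bounded. Thus $\eta(t)\to0$, and the orbit accumulates on $L_+\cup L_-$. Since $\mu(0)\notin L_-$, Lemma \ref{lem:sink} gives $\mu(0)\in\cW$.
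\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:normal-form}}\label{sec:proof-nf}

By Proposition \ref{prop:linear} and Lemma \ref{lem:sink}, the set $\Omega=\cW\cap S^*X$ is open. Every orbit in $\Omega$ enters one of the sets $\cN$, so the limits \eqref{eq:data} exist on $\Omega$. Shifting the time in \eqref{eq:data} gives the formula \eqref{eq:model} for $\phi_t$. Both sides of the formula for $\Lambda$ are invariant under the flow, so that formula extends from the sets $\cN$ to all of $\Omega$.

On $\Omega$ we thus have $\Psi\circ\phi_t=\psi_t\circ\Psi$, where
\[
\psi_t(r,q,\zeta)=\Big(e^{-\kappa(q)t}r,\ q,\ \Delta_{e^{-\kappa(q)t}}\big(\zeta-t\,\Delta_rd\kappa_q\big)\Big).
\]
This is a smooth complete flow on $[0,\infty)\times T^*\pX$. Each of its forward orbits converges to a point of $L=\{r=0,\ \zeta=0\}$.

On each set $\phi_{-t}(\cN)$, the map $\psi_{-t}\circ\Psi\circ\phi_t$ is a smooth extension of $\Psi$ to the boundary. These extensions agree on overlaps, because $\Omega$ is dense in $\cW$. So $\Psi$ extends to a smooth map on $\cW$ that intertwines $\phi_t$ and $\psi_t$. It is analytic in the analytic case.

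By Proposition \ref{prop:data}, $\Psi$ maps the compact set $L_+$ bijectively onto $L$ and is a local diffeomorphism along it. Hence it maps some neighborhood $\cW_0$ of $L_+$ diffeomorphically onto a neighborhood of $L$. For large $t$, the flow $\phi_t$ carries any two given points of $\cW$ into $\cW_0$. So $\Psi$ is injective and is a local diffeomorphism everywhere. For large $t$, the flow $\psi_t$ carries any given point into $\Psi(\cW_0)$, so $\Psi$ is surjective. This proves (ii), and (i) follows on restricting to $r>0$.

We turn to (iii). By \eqref{eq:model}, $q$ and $P=p-(\log r)\,d\kappa/\kappa$ are constant along orbits. Regard the $\hat\zeta_j$ of \eqref{eq:graph} as functions on $\cN\cap\{x>0\}$. Since $r=e^\omega x$, we have
\begin{equation}\label{eq:hat}
\hat\zeta_j=e^{-m_j\omega}\zeta_j-\omega\,x^{m_j}\kappa_j(q)/\kappa(q),
\end{equation}
which is smooth on $\cN$. On $L_+$ the functions $\omega$, $x$ and $\zeta$ vanish, so $d\hat\zeta=d\zeta$ and $dx=dr$ there. Thus $(x,q,\hat\zeta)$ are coordinates on $\oS$ near the point of $L_+$ over $q_0$. The function $y-q$ vanishes when $x=0$. It therefore equals $x\,\cY(x,q,\hat\zeta)$ with $\cY$ smooth, or analytic in the analytic case. Along a geodesic in $\Omega$ we have $v^0\to-\kappa(q)$, so $x$ is eventually strictly decreasing. This proves \eqref{eq:graph}.

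Along the graph, $x\,d\hat\zeta_j/dx=m_j\hat\zeta_j+x^{m_j}\kappa_j/\kappa$. So $dy/dx$ is a smooth function of $(x,q,\hat\zeta)$, and its value at the endpoint is $\cY(0,q,0)$. Since $\hat\zeta$ is $\cC^\alpha$ in $x$ for all $\alpha<1$, the first assertion of Theorem \ref{thm:main}(iv) follows. If $d\kappa|_q=0$, then $\hat\zeta$ is a polynomial in $x$, and $y$ is smooth in $x$.

Suppose conversely that the curve is smooth. It is transverse to $\pX$, so $y$ is a smooth function of $x$. By \eqref{eq:flow},
\[
v^j/v^0=x^{1-m_j}\theta^j(dy/dx).
\]
The right side is a smooth function divided by a power of $x$. The left side is bounded, so both are smooth at $x=0$. The conditions $|v|_g=1$ and $v^0<0$ then show that $v$, and with it $\eta$, is smooth in $x$. On the other hand, \eqref{eq:lambda} and \eqref{eq:xi} give
\[
\eta_j=x^{m_j}\big(\kappa(q)^{-2}\kappa_j(q)\log x+O(1)\big).
\]
For a smooth function this forces $\kappa_j(q)=0$. \qed

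\subsection{Proof of Theorem \ref{thm:main}}

Since $\gamma$ is not contained in a compact subset of $X$, its orbit accumulates at some $\mu_*\in\partial\oS$. By Lemma \ref{lem:sink}(iii), $\mu_*\notin L_-$. Proposition \ref{prop:boundary} then gives $\mu_*\in\cW$. As $\cW$ is open and invariant, the orbit of $\gamma$ lies in $\cW$, and $\gamma$ escapes linearly by Proposition \ref{prop:linear}. The geodesics in Theorem \ref{thm:main} are therefore exactly those with initial covector in $\Omega$, and all four assertions follow from Theorem \ref{thm:normal-form}. \qed

\subsection{Proof of Theorem \ref{thm:expansion}}

Use the Fermi collar, in which $h=dx^2+h_x$, and take $Y_j=\partial_{y^j}$. Then $2H=(\rho/x)^2(\tau^2+|\eta|^2_{h_x})$, and \eqref{eq:flow} gives
\begin{equation}\label{eq:slope}
dy/dx=h_x^{-1}\eta/\tau .
\end{equation}
Write $\sharp$ for raising an index with $h_0$ at $q$. Along a geodesic in $\Omega$ we have $\tau=-1/\kappa(q)+O(e^{-ct})$. By \eqref{eq:lambda} and \eqref{eq:xi} we also have $\kappa(q)\xi=P+(\log x)\,d\kappa_q/\kappa(q)+O(e^{-ct})$. Hence
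\[
dy/dx=-xP^\sharp+2\cO\,x\log x+o(x).
\]
Integrating, we recover \eqref{eq:CN} with $u=-\frac12(P^\sharp+\cO)$. Consequently
\[
w:=x(u+\cO\log x)=-\tfrac12\big(\hat\zeta^\sharp+x\,\cO\big).
\]
So $(x,q,w)$ are coordinates near $L_+$, and \eqref{eq:graph} takes the form $y=q+x\cZ(x,q,w)$ with $\cZ$ smooth.

Write $\cZ=Z_0+Z_1x+Z_2w+O(x^2+|w|^2)$. Comparison with \eqref{eq:CN} gives $Z_0=0$, and then
\[
Z_1+(Z_2-\mathrm{Id})(u+\cO\log x)\to0\qquad\text{as }x\to0,
\]
for every $u$. Hence $Z_2=\mathrm{Id}$ and $Z_1=0$.

Along a geodesic, $x\,dw/dx=w+x\cO$. So \eqref{eq:slope} becomes the identity
\[
\cZ+x\,\partial_x\cZ+(w+x\cO)\cdot\partial_w\cZ=h_x^{-1}\eta/\tau
\]
near $L_+$. It holds for $x>0$, and by continuity also for $x=0$. At $x=0$ both $B$ and $b$ vanish, so $\hat\zeta=\chi^\infty=\kappa\eta$ by \eqref{eq:zeta} and \eqref{eq:hat}. Thus $\kappa\eta^\sharp=-2w$ and $\kappa\tau=-\sqrt{1-4|w|^2}$ there. The identity at $x=0$ can now be written as
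\[
\frac{d}{d\sigma}\big(\sigma\cZ(0,q,\sigma w)\big)=\frac{2\sigma w}{\sqrt{1-4\sigma^2|w|^2}} .
\]
Integration over $0\leq\sigma\leq1$ gives \eqref{eq:catalan}.

Finally, the part of the Taylor series of $\cZ$ that is homogeneous of degree $l-1$ in $(x,w)$ contributes $x^lQ_l(q,u+\cO\log x)$ to $y$. Only the terms free of $x$ contribute to $x^l(\log x)^{l-1}$. By \eqref{eq:catalan}, the sum of these terms is $\sum_{l\geq1}\frac1l\binom{2l-2}{l-1}|w|^{2l-2}w$. In the analytic case the Taylor series of $\cZ$ converges near $(x,w)=0$, and $w\to0$ as $x\to0$. \qed

\subsection{Proof of Theorem \ref{thm:isometry}}

Let $\pi:\oS\to\oX$ be the projection, and let $\|\cdot\|$ be the Sasaki norm on the tangent bundle of $S^*X$. For $0\neq\beta\in T^*_q\pX$, let $m(\beta)$ be the least $m$ such that $\beta|_{F^m}\neq0$. Write $\beta\cdot\partial_p$ for the corresponding tangent vector to $\Omega$ at $(r,q,p)$. The next lemma shows that $\kappa$ and $\cF$ can be read off from the decay of Jacobi fields.

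\begin{lemma}\label{lem:decay}
As $t\to\infty$, the norm $\|d\phi_t(\beta\cdot\partial_p)\|$ is bounded above and below by positive multiples of $e^{-m(\beta)\kappa(q)t}$. For fixed $r$, $q$ and $\beta$, the bounds are uniform for $p$ in bounded sets.
\end{lemma}

\begin{proof}
By \eqref{eq:model}, in the coordinates $(r,q,\zeta)$ we have
\[
d\phi_t(\beta\cdot\partial_p)=\sum_j(e^{-\kappa(q) t}r)^{m_j}\beta(Y_j)\,\partial_{\zeta_j}.
\]
It is therefore enough to show that $Z=\sum a_j\partial_{\zeta_j}$ satisfies $c|a|\leq\|Z\|\leq C|a|$ at the interior points of a neighborhood of a point of $L_+$.

By Koszul's formula, the connection coefficients of $g$ in the frame $E_a$ are bounded. Hence $\|Z\|$ is comparable to $|d\pi(Z)|_g+|d\tau(Z)|+|d\eta(Z)|$. In particular $|df(Z)|\leq C\|Z\|$ for any smooth function $f$ on $\oS$. Taking $f=\zeta_j$ gives the lower bound.

Since $Z$ is smooth up to the boundary, $d\tau(Z)$, $d\eta(Z)$ and $Z\log x=-Z\omega$ are $O(|a|)$. It remains to bound the components of $d\pi(Z)$ along the $E_k$. These are the values at $t=0$ of
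\[
J^k(t)=x^{-m_k}\,\theta^k\big(d(y\circ\phi_t)(Z)\big),
\]
where $x$ again refers to the initial point. We have $\theta^k(\dot y)=x^{m_k}\lambda^{m_k}v^k(t)$ and $d\theta^k(Y_i,Y_j)=-c^k_{ij}$. The formula for the exterior derivative then gives
\[
\dot J^k=x^{-m_k}Z\big(x^{m_k}\lambda^{m_k}v^k(t)\big)-\sum_jB_j^kJ^j .
\]
The first term is $O(e^{-ct}|a|)$ uniformly in $x$, because $\lambda$ is negligible and $Z\log x=O(|a|)$. Also $J(t)\to0$ as $t\to\infty$, because $dq(Z)=0$. Inequality \eqref{eq:gronwall}, with $t=0$ and $t'\to\infty$, now yields $|J(0)|\leq C|a|$.
\end{proof}

We claim that two geodesics $\gamma,\tilde\gamma$ in $\Omega$ have the same $r$ and $q$ if and only if $\operatorname{dist}(\gamma(t),\tilde\gamma(t))\to0$. If $r$ and $q$ agree, integrate the upper bound of Lemma \ref{lem:decay} along the segment joining the two values of $p$. Conversely, suppose that the distance tends to zero. The forms $d\log x$ and $df$, for $f\in\cC^\infty(\oX)$, have bounded length. So the endpoints agree and $x(\gamma(t))/x(\tilde\gamma(t))\to1$, which proves the claim.

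Now let $I:X_1\to X_2$ be an isometry, and mark the objects belonging to $X_2$ with a prime. The lift $\tilde I$ of $I$ to unit covectors maps $\Omega$ onto $\Omega'$. It preserves the flows, the Liouville forms and the Sasaki norms. By the claim, it descends to a diffeomorphism $(r,q)\mapsto(r',q')$. This map intertwines the flows $r\mapsto e^{-\kappa t}r$ and $r'\mapsto e^{-\kappa't}r'$, whose orbits are the fibers of $q$ and $q'$. Hence
\[
q'=f(q),\qquad \log r'=\varrho(q)\log r+\varphi(q),\qquad \varrho=(\kappa'\circ f)/\kappa ,
\]
where $f:\pX_1\to\pX_2$ is a diffeomorphism and $\varphi$ is smooth. Comparing the Liouville forms by means of \eqref{eq:model}, we obtain
\[
f^*p'=\varrho\,p+(\log r)\,d\varrho+d\varphi .
\]

Thus $\tilde I$ sends $\beta\cdot\partial_p$ to $\beta'\cdot\partial_{p'}$, where $f^*\beta'=\varrho\beta$. Lemma \ref{lem:decay} gives
\[
m(\beta)\,\kappa(q)=m(\beta')\,\kappa'(f(q))\qquad\text{for all }\beta\neq0 .
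\]
On both manifolds the least value of $m$ is $1$, because $F^1\neq0$. Minimizing over $\beta$ gives $\varrho=1$, and then $m(\beta)=m(\beta')$ for all $\beta$. The nonzero covectors annihilating $F^k$ are those with $m(\beta)>k$. So $f$ preserves $\kappa$ and the filtrations.

We may therefore choose adapted frames with the same weights and write $df^{-1}(Y'_j)=\sum_{m_i\leq m_j}M_j^iY_i$. Then
\[
r'=e^{\varphi}r,\qquad q'=f(q),\qquad
\zeta_j'=e^{m_j\varphi}\sum_{i:\,m_i\leq m_j}M_j^i\big(r^{m_j-m_i}\zeta_i+r^{m_j}Y_i\varphi\big).
\]
These expressions are smooth up to $r=0$. By Theorem \ref{thm:normal-form}(ii), $\tilde I$ extends to a smooth map $\cW\to\cW'$. The section $\sigma=-d\log x/|d\log x|_{g_1}$ of $\oS$ is smooth near the boundary, and it maps $\pX_1$ to $L_+\subset\cW$. Hence $\pi'\circ\tilde I\circ\sigma$ is a smooth extension of $I$ to a neighborhood of $\pX_1$. The same argument applies to $I^{-1}$, and the two extensions are mutually inverse by continuity. \qed

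\subsection{Proof of Theorem \ref{thm:log}}

Introduce an independent variable $\ell$. Using a partition of unity on $\pX$, we may regard $G(x,\ell,y)$ as a smooth fiber metric on $\R\oplus T\pX$, defined for small $x$ and $\ell$. Define $H$ with this metric, replace $E_0$ by $x\partial_x+(x+\ell)\partial_\ell$, and add to \eqref{eq:flow} the equation
\[
\dot\ell=v^0(x+\ell).
\]
The brackets of the $E_a$ are unchanged. The enlarged system is smooth, and it preserves $H$ and the set $\{\ell=x\log x\}$. For $x>0$ its restriction to this set is the cogeodesic flow of $g$. So $\phi_t$ extends continuously to $\oS$, and on $\partial\oS$ it is still given by \eqref{eq:euler}.

In the proof of Lemma \ref{lem:sink} take $z=(x,\ell,\eta)$. The linearization remains triangular and gains one more eigenvalue $-\kappa$, so the lemma holds for the enlarged system. The constructions in the proof of Proposition \ref{prop:data} then give $q$, $\omega$, $r$ and $\zeta$ as smooth functions of $(x,\ell,y,\eta)$.

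Put $\ell_*=e^\omega(\ell+\omega x)$. Then $\ell_*=r\log r$ if and only if $\ell=x\log x$. On $L_+$ we have $d\ell_*=d\ell$, so the Jacobian of $(r,\ell_*,q,\zeta)$ is invertible there. Restricting to $\{\ell=x\log x\}$, we see that $\Psi$ is a homeomorphism from a neighborhood of $L_+$ in $\oS$ onto a neighborhood of $L$, and is a diffeomorphism where $x>0$.

Propositions \ref{prop:linear} and \ref{prop:boundary} use only Lemma \ref{lem:sink}, the formulas \eqref{eq:dist}--\eqref{eq:lambda} and \eqref{eq:euler}, and the boundedness of $v^a$ and $Y_jH$. They therefore remain valid. The argument of Section \ref{sec:proof-nf} shows that $\Psi$ is a homeomorphism from $\cW$ onto $[0,\infty)\times T^*\pX$ and a diffeomorphism on $\Omega$. Parts (i) and (ii) of Theorem \ref{thm:main} follow as before. For (iii), formula \eqref{eq:hat} shows that $(x,\ell,q,\hat\zeta)$ are coordinates for the enlarged system, and $y-q$ still vanishes on $\{x=0\}$.

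Now let $D\subset\mathbb{C}^N$ be a smoothly bounded strongly pseudoconvex domain, with defining function $\rho>0$. Near $\partial D$, each of the two metrics has a K\"ahler form that is a constant multiple of $dd^c(-\log\rho+\psi)$, where $\psi$ is a smooth function of the point of $\overline D$ and of $\rho^{N+1}\log\rho$. For the Bergman metric this follows from Fefferman's formula $K(z,z)=a\rho^{-N-1}+b\log\rho$, in which $a,b\in\cC^\infty(\overline D)$ and $a>0$ on $\partial D$ \cite{Fefferman}. For the Cheng--Yau metric, Lee and Melrose \cite{LeeMelrose} proved an expansion $\psi\sim\sum_{l\geq0}\psi_l\,(\rho^{N+1}\log\rho)^l$, with $\psi_l\in\cC^\infty(\overline D)$, that may be differentiated to all orders. Borel's lemma sums this series, and the remainder is a smooth function vanishing to infinite order on $\partial D$.

Take a smooth collar $(\rho,y)$ of $\overline D$ and put $x=\sqrt\rho$. Let $F^1$ be the complex tangent bundle of $\partial D$, which is a contact distribution. Let $\mathcal A$ be the ring of smooth functions of $(x,x\log x,y)$, so that $\psi\in\mathcal A$. Let $\mathcal V$ be the $\mathcal A$-module spanned by the $E_a$. It is closed under brackets. It is also spanned by the fields $x^2W$ with $W$ smooth on $\overline D$, together with the fields $xW$ for which $W|_{\partial D}$ is a section of $F^1$. Hence the complex structure $J$ preserves $\mathcal V$.

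For $E\in\mathcal V$ we have $E\log\rho\in\mathcal A$, and $E$ maps $\mathcal A$ to elements of $\mathcal A$ that vanish at $x=0$. With $d^cf=-df\circ J$,
\[
dd^cf(E,E')=-E\big((JE')f\big)+E'\big((JE)f\big)+(J[E,E'])f .
\]
It follows that $g_{ab}\in\mathcal A$, and that $\psi$ does not contribute to $g_{ab}$ at $x=0$. The contribution of $-\log\rho$ to the metric is
\[
\rho^{-2}\big(d\rho^2+(d^c\rho)^2\big)-\rho^{-1}dd^c\rho(\cdot,J\cdot).
\]
At $x=0$, in the frame $E_a$, the first term is positive semidefinite, and its kernel is spanned by the $E_j$ of weight one. The second term reduces to the Levi form on those $E_j$. The sum is positive definite, so the first part of the theorem applies, with hypothesis (b). \qed

\subsection{Proof of Proposition \ref{prop:example}}

We check that the curve, together with $(\tau,\eta_1,\eta_2)=(0,1,1)$, solves \eqref{eq:flow}. For $|y^2|\leq1$ we have $[Y_1,Y_2]=Y_2$, so the only nonzero structure functions are $c_{12}^2=-c_{21}^2=1$. At the given covector,
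\[
2H=1,\qquad (v^0,v^1,v^2)=(-x,\,2,\,-1),\qquad E_0H=Y_1H=Y_2H=0 .
\]
The right sides of the equations for $\tau$, $\eta_1$ and $\eta_2$ are $-(2-2)$, $-x+x$ and $-2x+2x$, and all three vanish. The remaining equations are
\[
\dot x=-x^2,\qquad \dot y^1=2x,\qquad \dot y^2=-2x\,y^2-x^2 .
\]
They are satisfied by $x=1/t$, $y^1=2\log t$ and $y^2=-1/t$. \qed

\appendix

\section{Two lemmas on ordinary differential equations}

Both lemmas are of a standard kind (compare \cite{Fenichel}). We prove them in the form used above.

\begin{lemma}\label{lem:A1}
Consider a smooth system
\[
\dot y=R(y,z)z,\qquad \dot z=A(y,z)z
\]
near $(y_0,0)\in\R^n\times\R^d$, where all eigenvalues of $A(y_0,0)$ have negative real part. Given a small ball about $(y_0,0)$, there is a neighborhood $\cN$ of $(y_0,0)$ such that solutions starting in $\cN$ stay in the ball for all $t\geq0$. There is a smooth map $q:\cN\to\R^n$, with bounded derivatives, such that $z(t)$ and $y(t)-q$ are negligible on $\cN$. If $A$ and $R$ are analytic, the same holds on a complex neighborhood of $(y_0,0)$, with holomorphic dependence on the initial point.
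\end{lemma}

\begin{proof}
Choose an inner product and $c>0$ such that $\langle A(y,z)w,w\rangle\leq-3c|w|^2$ for all $w$, whenever $(y,z)$ lies in a small closed ball about $(y_0,0)$. While a solution is in this ball,
\[
|z(t)|\leq e^{-3ct}|z(0)|,\qquad |y(t)-y(0)|\leq C|z(0)| .
\]
So solutions starting in a small enough neighborhood $\cN$ never leave the ball.

We show by induction on its order that every derivative $D$ with respect to the initial point satisfies $Dy=O(1)$ and $|Dz|+|D\dot y|=O(e^{-2ct})$. The case of order zero has just been proved. By the inductive hypothesis and the Leibniz and chain rules,
\[
\tfrac{d}{dt}Dy=R\,Dz+\varepsilon_1,\qquad \tfrac{d}{dt}Dz=A\,Dz+\varepsilon_2,
\]
where
\[
|\varepsilon_1|+|\varepsilon_2|\leq Ce^{-3ct}\big(|Dy|+|Dz|\big)+Ce^{-2ct}.
\]
Take $K>\sup|R|/(3c)$ and put $W=|Dy|+K|Dz|$. Then $\dot W\leq Ce^{-3ct}W+Ce^{-2ct}$ almost everywhere, so $W$ is bounded. Consequently $\frac{d}{dt}|Dz|\leq-3c|Dz|+Ce^{-2ct}$. This gives $Dz=O(e^{-2ct})$, and then $D\dot y=O(e^{-2ct})$, which completes the induction. The map $q=y(0)+\int_0^\infty\dot y\,dt$ has the required properties.

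In the analytic case, extend $A$ and $R$ holomorphically to a complex ball and use the Hermitian extension of the inner product. The same estimates then apply to complex initial points.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $B$ and $b$ be negligible on $\cN$, and let $\dot\chi=B\chi+b$, where $\chi(0)$ and all its derivatives are bounded on $\cN$. Then there is a smooth function $\chi^\infty$ on $\cN$ such that $\chi(t)-\chi^\infty$ is negligible. In particular the fundamental matrix of $B$ has a smooth limit $U$, and $U$ is invertible.
\end{lemma}

\begin{proof}
For any linear system $\dot\chi=B\chi+b$ with integrable coefficients, Gr\"onwall's inequality, applied forward or backward in time, gives
\begin{equation}\label{eq:gronwall}
|\chi(t)|\leq\exp\Big(\int_0^\infty|B|\Big)\Big(|\chi(t')|+\int_0^\infty|b|\Big)\qquad\text{for all }t,t'\geq0 .
\end{equation}
Hence $\chi$ is bounded. A derivative $D\chi$ solves a system with the same matrix $B$. Its forcing term is $Db$ plus products of derivatives of $B$ with lower order derivatives of $\chi$. By induction this term is $O(e^{-ct})$, and so $D\chi$ is bounded by \eqref{eq:gronwall}. Thus $\dot\chi$ is negligible, and we take $\chi^\infty=\chi(0)+\int_0^\infty\dot\chi\,dt$. When $b=0$, taking $t=0$ and $t'\to\infty$ in \eqref{eq:gronwall} gives $|\chi(0)|\leq C|U\chi(0)|$. So $U$ is invertible.
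\end{proof}

\begin{thebibliography}{99}

\bibitem{Biquard} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem{ChenHassell} X.~Chen and A.~Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds I: Resolvent construction at high energy}, Comm. Partial Differential Equations \textbf{41} (2016), 515--578.

\bibitem{ChengYau} S.-Y.~Cheng and S.-T.~Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem{ChruscielHerzlich} P.~T.~Chru\'sciel and M.~Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. \textbf{212} (2003), 231--264.

\bibitem{CurryNandi} S.~N.~Curry and A.~K.~Nandi, \emph{Asymptotic behavior of geodesics in conformally compact manifolds}, arXiv:2507.18942.

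\bibitem{EMM} C.~L.~Epstein, R.~B.~Melrose and G.~A.~Mendoza, \emph{Resolvent of the Laplacian on strictly pseudoconvex domains}, Acta Math. \textbf{167} (1991), 1--106.

\bibitem{Fefferman} C.~Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. \textbf{26} (1974), 1--65.

\bibitem{Fenichel} N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations \textbf{31} (1979), 53--98.

\bibitem{GGSU} C.~R.~Graham, C.~Guillarmou, P.~Stefanov and G.~Uhlmann, \emph{X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds}, Ann. Inst. Fourier \textbf{69} (2019), 2857--2919.

\bibitem{GuillarmouSaBarreto} C.~Guillarmou and A.~S\'a Barreto, \emph{Scattering and inverse scattering on ACH manifolds}, J. Reine Angew. Math. \textbf{622} (2008), 1--55.

\bibitem{Haber} N.~Haber, \emph{A normal form around a Lagrangian submanifold of radial points}, arXiv:1210.1275.

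\bibitem{Kichenassamy} S.~Kichenassamy, \emph{Fuchsian Reduction}, Birkh\"auser, Boston, 2007.

\bibitem{LeeMelrose} J.~M.~Lee and R.~B.~Melrose, \emph{Boundary behaviour of the complex Monge--Amp\`ere equation}, Acta Math. \textbf{148} (1982), 159--192.

\bibitem{Mazzeo} R.~Mazzeo, \emph{Hodge cohomology of negatively curved manifolds}, Ph.D. thesis, MIT, 1986.

\bibitem{Nelson} E.~Nelson, \emph{Topics in Dynamics I: Flows}, Princeton University Press, 1969.

\bibitem{SaBarretoWang} A.~S\'a Barreto and Y.~Wang, \emph{High energy resolvent estimates on conformally compact manifolds with variable curvature at infinity}, arXiv:1511.05891.

\end{thebibliography}

\end{document}
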